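\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eg}{\widehat{g}}
\newcommand{\egp}{\widehat{g}^{+}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\case}[2]{\par\medskip\noindent{\bf Case #1:} #2.\par}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} #2.\par}

\begin{document}
\title{A Shorter Classification of the Obstructions of Connectivity Two for the Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A new proof is given of the theorem of Mohar and \v{S}koda that describes all excluded minors of connectivity 2 for the Klein bottle and for Euler genus 2. The 21 exceptional building blocks, called cascades, are found and verified by hand. The remaining building blocks are rooted obstructions for the projective plane. A previously computed count of these is needed only to evaluate the length of the list, which is 668.
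\end{abstract}

\section{Introduction}

Every surface has finitely many excluded minors, or \emph{obstructions}, by a theorem of Robertson and Seymour~\cite{RS}. The sphere has two and the projective plane has 35 \cite{Arch,GHW}. For the torus and the Klein bottle, complete lists are available only within restricted classes of graphs; see \cite{MStorus,Ulrigg} for the torus.

Mohar and \v{S}koda~\cite{MS} determined the obstructions for the Klein bottle of \emph{connectivity 2}, meaning those that are 2-connected and have a 2-vertex-cut. These turn out to be the same as the obstructions of connectivity 2 for Euler genus 2. Each is a 2-sum of a Kuratowski graph with either a rooted obstruction for the projective plane or one of 21 graphs called \emph{cascades}. Their proof, later divided into two papers \cite{MS1,MS2}, is the only one known to us. To find the cascades, it classifies linkages between subdivisions of $K_4$ and $K_{2,3}$, derives a set of planar bases, and has a computer test several hundred nonplanar extensions of these. A computer also verifies the cascades and embeds 348 graphs into the Klein bottle.

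In this paper we prove the classification without these steps. In place of subdivisions and linkages, we use a partition of the vertices into two connected sets and apply minimality to one set at a time. This shows that, with four exceptions, a cascade consists of two \emph{unsubdivided} copies of $K_4$ or $K_{2,3}$ and some edges between them (Sect.~\ref{sc-cores}). What remains is a question about edges joining two cycles of length at most four (Sect.~\ref{sc-links}), and two drawing patterns verify the answer (Sect.~\ref{sc-draw}). The 348 embeddings are replaced by a short application of Euler's formula (Lemma~\ref{lm-P}). The hoppers of~\cite{MS} and the formula for the nonorientable genus of a 2-sum are not needed.

The classification is Theorem~\ref{th-main} together with Theorem~\ref{th-cascades}. As in~\cite{MS}, it is stated in terms of a class $\PP$ that is derived mechanically from the 35 obstructions for the projective plane. We prove that the list has exactly $3|\PP|-13$ members. We have not repeated the computer count $|\PP|=227$ of~\cite{MS}. It enters no proof here, but the numerical value 668 depends on it.

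Some ideas are inherited. The use of Richter's formula~\cite{Richter}, the notion of a cascade, and the use of a result of Cabello and Mohar~\cite{CM} to find its two halves come from~\cite{MS}. Lemma~\ref{lm-proj} is a form of the argument with disjoint K-graphs of Glover, Huneke, and Wang~\cite{GHW}, and Corollary~\ref{cr-k23} is a variant of a lemma in \cite[Sect.~7]{MS}. Lemma~\ref{lm-twist} is an elementary case of the familiar analysis of nonplanar extensions by jumps and crosses, which is also used in \cite[Sect.~10]{MS}. No lemma of~\cite{MS} is assumed.

\section{Preliminaries}

Graphs are simple, and parallel edges created by contraction are merged. We write $\eg(H)$ for the Euler genus of $H$ and call $H$ \emph{projective} if $\eg(H)\le1$. Euler genus is additive over blocks~\cite{SB}. A vertex set $Y$ is \emph{connected} if the induced subgraph $H[Y]$ is, and then $H/Y$ is obtained by contracting $Y$ to one vertex. The \emph{Kuratowski graphs} are $K_5$ and $K_{3,3}$. A \emph{Kuratowski subgraph} is a subdivision of one of them, and its \emph{branches} are the paths that replace the edges.

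Only two of the 35 obstructions for the projective plane are needed by name. They are $K_{4,4}-e$ and $K_{4,5}-4K_2$, the latter being $K_{4,5}$ without a matching of size four. For these and for other standard facts we refer to~\cite{MT}.

\begin{observation}\label{ob-kur}
Let $H$ be $K_5$, or $K_{3,3}$ with some edges added inside one color class. Deleting or contracting any edge of the Kuratowski graph makes $H$ planar.
\end{observation}

Indeed, in the case of $K_{3,3}$ a contraction leaves five vertices, two of them nonadjacent, and a deletion leaves a subdivision of such a graph. The next lemma records a standard use of a crosscap.

\begin{lemma}\label{lm-cap}
Let $uv\in E(H)$ and let $S$ be a surface. In each of the following cases, $H$ embeds into $S$ with one crosscap added:
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $H-uv$ embeds into $S$ so that a face at $u$ and a face at $v$ share a vertex $w$;
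\item $H-uv$ embeds into $S$ and $uv$ lies in a triangle;
\item $H/uv$ embeds into $S$ and $u$ has degree at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Routing an interval of the edges at a vertex through a new crosscap reverses that interval. Thus any two edges at a vertex can be made consecutive. In (i), draw new edges $uw$ and $wv$, make them consecutive, and pull their union off $w$. Case (ii) is a special case of (i). In (iii), keep parallel edges, make the other edges of $u$ consecutive at the contracted vertex, and undo the contraction.
\end{proof}

\section{Graphs with terminals}

We consider graphs with two \emph{terminals} $x$ and $y$, which an isomorphism may exchange. A \emph{minor-operation} $\mu$ deletes an edge or contracts an edge other than $xy$; its result is $\mu G$. Minors retain both terminals. Put $G^+=G+xy$ and $\egp(G)=\eg(G^+)$. If $G_1$ and $G_2$ share only the terminals, their union is denoted by $G_1\oplus G_2$.

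\begin{theorem}[Richter~\cite{Richter}]\label{th-richter}
If $G_1$ and $G_2$ are connected, then
$$\eg(G_1\oplus G_2)=\min\{\egp(G_1)+\egp(G_2),\ \eg(G_1)+\eg(G_2)+2\}.$$
\end{theorem}

The connectivity assumption causes no difficulty in minimality arguments. If $G^+$ is 2-connected and $e\ne xy$ is a cutedge of $G$, then $\eg(G-e)=\egp(G-e)=\eg(G/e)$ by additivity. So we may always contract $e$ instead of deleting it.

The two upper bounds come from constructions that apply to all graphs. The graph $G_1^+\cup G_2^+$ embeds into the connected sum of surfaces containing $G_1^+$ and $G_2^+$. Alternatively, surfaces containing $G_1$ and $G_2$ can be joined by two tubes, one for each terminal, and we are free to twist a tube. This gives the following.

\begin{lemma}\label{lm-klein}
Suppose that $G_1^+$ and $G_2^+$ embed into the Klein bottle. If $\egp(G_1)+\egp(G_2)\le2$, or if $G_1$ and $G_2$ are planar, then $G_1\oplus G_2$ embeds into the Klein bottle.
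\end{lemma}

A \emph{piece} is obtained from a Kuratowski graph by choosing two terminals and deleting the edge between them, if there is one. There are three pieces. Two are planar, and the third is $K_{3,3}$ with nonadjacent terminals. Each has an automorphism exchanging its terminals.

\begin{lemma}\label{lm-piece}
Let $G$ be connected and $G^+$ nonplanar. Then $(\mu G)^+$ is planar for every minor-operation $\mu$ if and only if $G$ is a piece.
\end{lemma}

\begin{proof}
The condition forces every edge of $G$ to be an entire branch of a fixed Kuratowski subgraph of $G^+$, and it forces $xy\notin E(G)$. So $G$ is a piece. The converse follows from Observation~\ref{ob-kur}.
\end{proof}

Call $G$ \emph{heavy} if $G^+$ is not projective. Let $\PP$ be the class of minor-minimal heavy graphs $G$ for which $G^+$ is 2-connected. If $G\in\PP$, then $xy$ is the only edge that can be deleted or contracted in passing from $G^+$ to an obstruction for the projective plane. Hence one of $G^+$, $G$, and $G^+/xy$ is among the 35 obstructions, and $\PP$ is found by a finite inspection of that list.

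\begin{lemma}\label{lm-P}
If $G\in\PP$, then $G^+$ embeds into the Klein bottle.
\end{lemma}

\begin{proof}
For every edge $e\ne xy$, both $G^+-e$ and $G^+/e$ are projective. By Lemma~\ref{lm-cap}, we are done if $G^+$ has a triangle or a vertex of degree at most 3. Otherwise $G^+-e$ is triangle-free and has at least $2|V(G)|-1$ edges. Euler's formula allows only $2|V(G)|-2$ in the projective plane.
\end{proof}

A \emph{cascade} is a graph without the edge $xy$ that is minor-minimal among the nonplanar heavy graphs, but not among all heavy graphs. Theorem~\ref{th-cascades} will show that cascades have $\eg=1$ and $\egp=2$, so they form the class called $\mathcal S_1$ in~\cite{MS}.

A \emph{chain} is the union of a piece with terminals $x,u$ and a piece with terminals $u,y$ that have only $u$ in common.

\begin{lemma}\label{lm-chain}
Every chain $G$ belongs to $\PP$. If $G$ is planar, then $G+xu$ is a cascade and $(G+xu)^+$ embeds into the Klein bottle.
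\end{lemma}

\begin{proof}
Theorem~\ref{th-richter}, applied to $G^+$ and the cut $\{x,u\}$, shows that $G$ is heavy. The graph $G^++xu+uy$ consists of two projective graphs glued onto edges of the triangle $xuy$. It therefore embeds into the Klein bottle, and it becomes projective after any minor-operation in either piece. If $G$ is planar, then the nonplanar graph $G+xu$ becomes planar when $xu$ is deleted or contracted.
\end{proof}

We call the four cascades obtained in this way the \emph{chain cascades}.

\section{Euler genus 2 and the Klein bottle}\label{sc-main}

In this section we use Theorem~\ref{th-cascades}, whose proof does not depend on the present section. It says that there are 17 further cascades $G$, and that for each of them $G^+$ is 3-connected and embeds into the Klein bottle.

\begin{theorem}\label{th-main}
For a graph $H$ of connectivity $2$, the following are equivalent.
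\begin{enumerate}[label=\rm(\roman*),nosep]
\item $H$ is an obstruction for the Klein bottle.
\item $H$ is minor-minimal subject to $\eg(H)>2$.
\item For some piece $A$, the graph $H$ has one of the following forms:
\begin{enumerate}[label=\rm(\alph*),nosep]
\item $A\oplus G$, where $G\in\PP$ and at least one of $A$, $G$ is nonplanar;
\item $A\oplus G^+$, where $G\in\PP$ and both $A$ and $G$ are planar;
\item $A\oplus G$, where $G$ is a cascade and $A$ is planar.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th-richter}, a sum $G_1\oplus G_2$ of connected graphs has Euler genus at least 3 if
\begin{equation}\label{eq-star}
\text{$G_1^+$ is nonplanar, $G_2$ is heavy, and $G_1$ or $G_2$ is nonplanar.}
\end{equation}
The graphs in (iii) satisfy~\eqref{eq-star}. After a minor-operation in either part, they embed into the Klein bottle by Lemma~\ref{lm-klein}. So does $H/xy$ in (b), because $A^+/xy$ is planar. Thus (iii) implies (i) and (ii).

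Assume (i) or (ii), and write $H=G_1\oplus G_2$ along a 2-vertex-cut. Both $G_1^+$ and $G_2^+$ are proper minors of $H$, so $\egp(G_i)\le2$. By Lemma~\ref{lm-klein} or Theorem~\ref{th-richter}, respectively, $\egp(G_1)+\egp(G_2)\ge3$ and one part is nonplanar. This holds whichever part receives the edge $xy$, if it is present. We may therefore assume~\eqref{eq-star} and $xy\notin E(G_1)$. By minimality, every minor-operation destroys~\eqref{eq-star}.

If $G_2$ is nonplanar, then $G_1$ is a piece by Lemma~\ref{lm-piece}. If $G_2$ is planar, then $G_1$ is minimally nonplanar, so it is again a piece. If this piece is nonplanar, then $G_2\in\PP$ and we have (a). Otherwise $G_2$ is a minimal nonplanar heavy graph. If $xy\notin E(G_2)$, this gives (a) or (c). If $xy\in E(G_2)$, then $G=G_2-xy$ is heavy and hence planar. No $\mu G$ is heavy, since $(\mu G)^+$ is a proper minor of $G_2$. This gives (b).
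\end{proof}

To count these graphs we must identify those with more than one 2-vertex-cut. Two pairs of vertices in a Kuratowski graph are \emph{compatible} unless the graph is $K_{3,3}$ and each color class contains one of the pairs.

\begin{lemma}\label{lm-low}
The graphs $G\in\PP$ for which $G^+$ is not $3$-connected are the chains and the following graphs. Take compatible, possibly equal, pairs $\{x,y\}$ and $\{u,v\}$ in a Kuratowski graph, delete the edges $xy$ and $uv$ if present, and attach a piece with terminals $u,v$.
\end{lemma}

\begin{proof}
Divide $G^+$ along a cut $\{u,v\}$ into parts $A$ and $B$, with $xy$ and any edge $uv$ in $A$. If $B+uv$ is planar, we can reduce $B$ to the edge $uv$ without changing the Euler genus. If $A+uv$ is planar, we can likewise reduce $A$ to the edge $xy$, now joining $u$ and $v$. So both $A+uv$ and $B+uv$ are nonplanar, and by Theorem~\ref{th-richter} this alone makes $G$ heavy. Hence $B$ is a piece, $uv\notin E(G)$, and every edge of $A-xy$ is an entire branch of a fixed Kuratowski subgraph $K$ of $A+uv$.

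If some vertex of $A+uv$ is incident only with $xy$ and $uv$, then $G$ is a chain. Otherwise $K$ is a Kuratowski graph that spans $A$. The pairs are then compatible, for if not, contracting the edge between the other two vertices turns $A+uv$ into $K_5$. The converse follows from Lemma~\ref{lm-chain}, Observation~\ref{ob-kur}, and Theorem~\ref{th-richter}, since graphs on six vertices are projective.
\end{proof}

\begin{corollary}\label{cr-count}
The number of graphs in Theorem~\ref{th-main} is $3|\PP|-13$.
\end{corollary}

\begin{proof}
Two distinct compatible pairs can be placed in seven ways. In five of them an automorphism exchanges the pairs: two adjacent or two disjoint edges in either Kuratowski graph, and two pairs within one color class of $K_{3,3}$. The other two consist of an edge and a nonadjacent pair in $K_{3,3}$, which may meet or be disjoint. So Lemma~\ref{lm-low} describes 6 chains, 6 graphs with equal pairs, and $3(5+2\cdot2)=27$ graphs with distinct pairs, 39 in all.

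These graphs and the chain cascades give the following obstructions:
\begin{itemize}[nosep]
\item three pieces with common terminals (10 graphs);
\item a Kuratowski graph with pieces substituted at two distinct compatible pairs ($5\cdot6+2\cdot9=48$ graphs);
\item three pieces joined in a ring, not all planar (6 graphs);
\item three planar pieces joined in a ring, with an edge between the terminals of one of them (6 graphs).
\end{itemize}
These 70 graphs are distinguished by their decompositions into 3-connected components. In every other case $A^+$ and $G^+$ are 3-connected, so $H$ has only one 2-vertex-cut, and $H$ and the pair $(A,G)$ determine each other. The total is $70+3(|\PP|-39)+2\cdot17$.
\end{proof}

With the value $|\PP|=227$ computed in \cite[Sect.~5]{MS}, this number is 668.

\section{Cycles and splits}

We now prepare for the classification of cascades. The \emph{bridges} of a cycle $C$ in $H$ are the chords of $C$ and the components of $H-V(C)$, each taken with its edges to $C$. The vertices of a bridge on $C$ are its \emph{attachments}. Two bridges are \emph{skew} if two attachments of one alternate on $C$ with two attachments of the other, all four being distinct. They \emph{overlap} if they are skew or share three attachments. In a plane embedding, overlapping bridges lie on opposite sides of $C$. A connected graph is planar if and only if $C\cup B$ is planar for each bridge $B$ and the \emph{overlap graph} on the bridges is bipartite (see~\cite{MT}).

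\begin{lemma}\label{lm-proj}
Let $Y$ be a connected set such that $H/Y$ is nonplanar. Suppose that the cycle space of $H-Y$ is generated by cycles $Z$ for which $H/V(Z)$ is nonplanar. Then $H$ is not projective.
\end{lemma}

\begin{proof}
Embed $H$ in the projective plane. We claim that if $W$ is connected and all cycles of $H-W$ are contractible, then $H/W$ is planar. Contract $W$ to a vertex $w$ and lift the embedding to the sphere. A component $D$ of $H-W$ lifts to two disjoint copies $D_1,D_2$, and $w$ lifts to $w_1,w_2$. If $D_1$ is adjacent to both $w_1$ and $w_2$, then so is $D_2$, and we contract $D_2$, $w_1$, and $w_2$ to one vertex. In either case we obtain a plane embedding of $D$ together with $w$. This proves the claim.

Any two noncontractible cycles meet, so the claim shows that each generator $Z$ is contractible. Then all cycles of $H-Y$ are two-sided, hence contractible, and $H/Y$ is planar.
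\end{proof}

\begin{corollary}\label{cr-k23}
Let $H$ contain $K_{2,3}$ with classes $\{h,h'\}$ and $\{u,v,z\}$. Suppose that the other vertices form a connected set adjacent to $u$, $v$, and $z$, and that $H-\{h,h',z\}+uv$ is nonplanar. Then $H$ is not projective.
\end{corollary}

\begin{proof}
Delete any other edges among the five vertices, and use the cycles $huh'z$ and $hvh'z$ as generators.
\end{proof}

A \emph{split} of a graph $G$ with terminals is a partition $(X,Y)$ of $V(G)$ into connected sets, with $x\in X$ and $y\in Y$, such that $G^+/X$ and $G^+/Y$ are nonplanar. By Lemma~\ref{lm-proj}, a graph with a split is heavy. For planar graphs the converse follows from this case of a min-max theorem.

\begin{lemma}[Cabello and Mohar {\cite[Lemma~5.3]{CM}}]\label{lm-cm}
Let $G$ be planar, and suppose that in no plane embedding does a face at $x$ share a vertex with a face at $y$. Then $G-x-y$ has two disjoint cycles, for each of which the bridges containing $x$ and $y$ are at odd distance in the overlap graph.
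\end{lemma}

\begin{lemma}\label{lm-split}
Every connected planar heavy graph has a split.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-cap}(i), Lemma~\ref{lm-cm} applies. On the sphere, its two cycles $C$ and $C'$ bound disjoint disks around $x$ and $y$, respectively. Join $x$ to $C$ and $y$ to $C'$ by paths in these disks, and extend the two resulting sets to a partition $(X,Y)$ into connected sets. Contracting $Y$ does not change the overlap graph of $C$. So $C$ separates the terminals in every plane embedding of $G/Y$, and $G^+/Y$ is nonplanar. The same holds for $G^+/X$.
\end{proof}

Finally, consider disjoint cycles $C$ and $C'$ and a set of edges between them, called \emph{links}. A \emph{twist at} $C$ consists of links $e_1,e_2,e_3,e_4$ that have distinct ends in this order on $C$, such that $V(C')$ can be partitioned into two paths, one containing the ends of $e_1,e_3$ and the other those of $e_2,e_4$. Twists at $C'$ are defined symmetrically. A twist of four disjoint links is a twist at both cycles. A \emph{square} consists of five links $aa',ab',ba',bb',cc'$, where $a,b,c\in V(C)$ and $a',b',c'\in V(C')$ are distinct. Together with the two cycles, a twist or a square forms a nonplanar graph.

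\begin{lemma}\label{lm-twist}
If there are three disjoint links, and the cycles and links form a nonplanar graph, then there is a square or a twist that contains three disjoint links.
\end{lemma}

\begin{proof}
Disjoint links $aa',bb',cc'$ and the two cycles form a subdivided prism, with three faces between the cycles. Suppose that none of these faces contains both ends of a link $zz'$. By symmetry, $z$ is interior to the segment $ab$ and $z'$ is outside the segment $a'b'$. Then $aa',zz',bb',cc'$ is a twist.

Assume that this happens for no choice of three disjoint links. Draw each link in a face containing its ends. Two links $uu'$ and $vv'$ must cross, say with $a,u,v,b$ and $a',v',u',b'$ in these orders on the two segments, $u\ne v$, and $u'\ne v'$. If $u\ne a$, then $vv'$ fits in no face of the prism given by $aa',uu',cc'$. So $u=a$, and symmetrically $v=b$, $v'=a'$, and $u'=b'$. We have found a square.
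\end{proof}

\section{Disjoint cores in cascades}\label{sc-cores}

In this section and the next, $G$ is a cascade other than a chain cascade. We use repeatedly the following property.
\begin{itemize}
\item[(M)] No proper minor of $G$ is both nonplanar and heavy. In particular, a proper minor with a split is planar.
\end{itemize}

\begin{lemma}\label{lm-start}
The graph $G^+$ is $2$-connected. There are a minor-operation $\mu_0$ and a split $(X_0,Y_0)$ of $G$ such that $\mu_0G$ is planar and $(X_0,Y_0)$ remains a split in $\mu_0G$.
\end{lemma}

\begin{proof}
Some $\mu_0G$ is heavy, and it is planar by (M). Hence the block $B$ of $G^+$ containing $xy$ is not projective. Suppose that $B\ne G^+$. If all other blocks are planar, then $B-xy$ contradicts (M). Otherwise, Lemma~\ref{lm-piece} gives a minor-operation on $B-xy$ that leaves $B$ nonplanar, and by additivity this also contradicts (M). So $G^+$ is 2-connected. It follows that $\mu_0G$ is connected, as a planar graph with its terminals in different components is not heavy. Take a split of $\mu_0G$ by Lemma~\ref{lm-split} and lift it to $G$.
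\end{proof}

Our aim is to show that each of $X_0$ and $Y_0$ induces $K_4$ or $K_{2,3}$.

\begin{lemma}\label{lm-apex}
Let $H$ be nonplanar and $H-z$ connected. Suppose that $H$ becomes planar whenever an edge of $H-z$ is contracted, or is deleted without disconnecting $H-z$. Then one of the following holds, where $K$ denotes a Kuratowski graph:
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $H-z$ is $K_4$ or $K_{2,3}$;
\item $H-z=K-uv$ for an edge $uv$ of $K$, and the neighbors of $z$ are $u$ and $v$;
\item $H-z=K$, and $z$ has at most two neighbors, which are nonadjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Kuratowski subgraph. Any two of its branch vertices are joined by three internally disjoint paths. So one side of a cutedge of $H-z$ would contain no branch vertex, and contracting that edge would leave $H$ nonplanar. Thus $H-z$ has no cutedge, and every edge of $H-z$ is an entire branch. According as $z$ is a branch vertex, subdivides a branch, or is not used, $H-z$ is as in (i), (ii), or (iii).

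In (ii), a third neighbor $w$ of $z$ is adjacent to $u$ or $v$, say to $v$, and $(H-wv)/zv$ contains $K$. In (iii), an edge between two neighbors of $z$ could be replaced by a path through $z$, and if $z$ had three independent neighbors it could replace a vertex of $K_{3,3}$. Each of these contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lm-nonplanar}
If $(X,Y)$ is a split of $G$ and $G/X$ or $G/Y$ is nonplanar, then each of $X$ and $Y$ induces $K_4$ or $K_{2,3}$.
\end{lemma}

\begin{proof}
Let $G/Y$ be nonplanar. A minor-operation in $G[X]$ that keeps $X$ connected does not change $G^+/X$, so by (M) it makes $G/Y$ planar. Similarly, such an operation in $G[Y]$ does not change $G/Y$, so it makes $G^+/X$ planar. Thus Lemma~\ref{lm-apex} applies to both $G/Y$ and $G^+/X$, with $z$ the contracted vertex. This is true of every split with $G/Y$ nonplanar.

Suppose that $G/Y$ satisfies (ii) or (iii). Let $U$ be the set of vertices of $X$ with a neighbor in $Y$. Since $G^+$ is 2-connected, there is $u\in U-x$. Then $(X-u,Y+u)$ is a split and $G/(Y+u)$ is nonplanar. As $G[Y+u]$ properly contains $K_4$ or $K_{2,3}$, the graph $G^+/(X-u)$ satisfies (ii) or (iii), and the neighbors of its contracted vertex are $u$ and $y$. Hence $G[Y+u]$ is a piece with terminals $u,y$.

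A second vertex $v\in U$ would have $y$ as its only neighbor in $Y$. Then $v\ne x$, so $G[Y+v]$ would also be a piece, although $v$ has degree 1 in it. Therefore $U=\{u\}$, the graph $G[X]$ is a Kuratowski graph, and $G-xu$ is a chain. The edge $xu$ is present because $G\notin\PP$, and the chain is planar by (M). So $G$ is a chain cascade, contrary to our assumption.

We have shown that $X$ induces $K_4$ or $K_{2,3}$ in every split with $G/Y$ nonplanar. If $G^+/X$ satisfies (iii), then $G/X$ is nonplanar and the symmetric statement is violated. If it satisfies (ii), move a neighbor $u\ne y$ of the contracted vertex from $Y$ to $X$. This gives a split that violates the statement itself. So $G^+/X$ satisfies (i).
\end{proof}

\begin{lemma}\label{lm-planar}
If $G/X_0$ and $G/Y_0$ are planar, then each of $X_0$ and $Y_0$ induces $K_4$ or $K_{2,3}$.
\end{lemma}

\begin{proof}
We find a cycle around each terminal, show that these cycles contain all other vertices, and then shorten them.

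\step{1}{Each terminal is surrounded by a cycle}
Let $(X,Y)$ be any split with $G/Y$ planar. A cycle $C$ in $G[X]-x$ is a \emph{ring} if $x$ and $y$ lie in distinct overlapping bridges $B_x$ and $B_y$ of $C$. A ring exists: a Kuratowski subgraph of $G^+/Y$ uses $xy$, and we take its cycle that is disjoint from the branch containing $xy$.

Let $C$ be a ring. Contracting $Y$ changes neither the overlap graph nor any bridge other than $B_y$. As $G/Y$ is planar and $G$ is not, $C\cup B_y$ is nonplanar. Delete all bridges other than $B_x$ and $B_y$, and contract $B_x-V(C)$ to $x$. The result is nonplanar, and $Y$ is still a side of a split. By (M), nothing has changed. Thus
\begin{equation}\label{eq-ring}
\text{the only bridges of a ring are $B_y$ and a star with center $x$.}
\end{equation}

Fix a ring $C$ in $X_0$ and, symmetrically, a ring $C'$ in $Y_0$. Put $L=V(C)+x$ and $L'=V(C')+y$. By~\eqref{eq-ring}, each of $L$ and $L'$ forms a split with its complement. Moreover, $G-x-y$ is nonplanar. Otherwise $C$ and $C'$, having one bridge each in this graph, would bound faces in which $x$ and $y$ could be placed.

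\step{2}{There are three disjoint paths from $C$ to $C'$}
If not, a set $U$ of at most two vertices of $G-x-y$ separates $C$ from $C'$. A Kuratowski subgraph of $G-x-y$ has all its branch vertices on one side of $U$, say on the side of $C'$. On the other side it uses at most a path between the two vertices of $U$. So $G-y$ remains nonplanar when we contract any cycle of $G[L]$ with at most one vertex in $U$.

Such cycles generate the cycle space of $G[L]$. This is clear unless $U$ consists of two vertices of $C$. In that case they are the only attachments of $B_y$, so $x$ has a neighbor in each component of $C-U$, and the faces into which the edges at $x$ divide the inside of $C$ are suitable generators. Now contract an edge at $y$. The resulting graph contains $G-y$, and it is heavy by Lemma~\ref{lm-proj}, applied to the complement of $L$. This contradicts (M).

\step{3}{$V(G)=L\cup L'$}
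Suppose that $G-(L\cup L')$ has a component $D$. Since $G[L]$ is not outerplanar, the larger graph $G-L'$ is neither $K_4$ nor $K_{2,3}$. By Lemma~\ref{lm-nonplanar}, $G/L'$ is planar. Embed it with $y$ on the outer face, so that $x$ is inside $C$ and $D$ is outside.

Assume that $D$ has two neighbors on $C$. Then the block of $G-L'$ containing $L$ has an outer cycle $C^*\ne C$, and some edge of $C$ lies inside $C^*$. By~\eqref{eq-ring}, $C^*$ is not a ring. So the $C^*$-bridge containing $y$ attaches within a segment $P$ between consecutive attachments $u,v$ of the $C^*$-bridge containing $x$. Other inner bridges do not overlap the latter, and other outer bridges have only one attachment. Hence there is a simple closed curve that meets the graph only in $u$ and $v$, with $y$ and $P$ on one side, and $x$ and the rest of $C^*$ on the other.

The cycle $C$ enters the side of $y$ by Step 2. It also enters the side of $x$, since $x$ is inside $C$ and no part of $C^*$ is. Thus $u$ and $v$ divide $C$ into two segments, one containing the neighbors of $x$ and the other the attachments of $B_y$. This is impossible for a ring.

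By symmetry, and since $G-L$ and $G-L'$ are connected, $D$ has exactly one neighbor $a$ on $C$ and one neighbor $a'$ on $C'$. Replacing $D$ by the edge $aa'$ preserves both rings, and hence a split, so the result is planar. The graph $G[V(D)+a+a']+aa'$ is planar as well, being a minor of $G/L'$ by Step 2. Then $G$ is planar, a contradiction.

\step{4}{$G[L]$ and $G[L']$ are $K_4$ or $K_{2,3}$}
If $B_x$ and $B_y$ are not skew, they have the same three attachments. Any other vertex of $C$ would have degree 2, so $G[L]=K_4$. Otherwise $x$ has neighbors $s,t$ such that $C-\{s,t\}$ has two components, both incident with links to $C'$. By (M), $x$ has no other neighbor.

We claim that some set of links forms a nonplanar graph with $C\cup C'$ and has at most four ends on $C$, at least one in each component. The twist or square given by Lemma~\ref{lm-twist} has three or four ends on $C$. Suppose that they miss a component, and let $f$ be a link at that component. If there are three ends, add $f$. If there are four, we have a twist $e_1,\dots,e_4$ at $C$ with $f$ between $e_4$ and $e_1$. Replace $e_1$ or $e_4$ by $f$, according to which of the two paths of $C'$ contains the end of $f$. The result is again a twist, and the claim follows.

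Let $T$ be the set of these ends, and suppose that $|V(C)|\ge5$. If $C$ has a vertex outside $T\cup\{s,t\}$, contract an edge of $C$ at that vertex. If not, we may assume that $s\notin T$, and we contract the edge from $s$ to a component with at least two vertices. In both cases $G$ remains nonplanar and the two bridges remain skew, contradicting (M). So $C$ is a 4-cycle and $G[L]=K_{2,3}$. The same argument applies to $L'$. By Step 3, $X_0=L$ and $Y_0=L'$.
\end{proof}

A \emph{core} at $x$ is either $K_4$ with vertices $x,p,q,s$, or $K_{2,3}$ with classes $\{x,p,q\}$ and $\{s,t\}$. The \emph{ports} are $p,q,s$ in the first case and $p,q$ in the second, where $s$ and $t$ are called \emph{hubs}. Adding a vertex to a core gives a nonplanar graph exactly when the new vertex is adjacent to $x$ and to all ports. For a core at $y$ we use the letters $y,p',q',s',t'$.

A \emph{dumbbell} consists of disjoint cores $X$ at $x$ and $Y$ at $y$, and a set of \emph{links} between them that covers all ports and does not include $xy$. The cores form a split, so a dumbbell is heavy. A link is \emph{spare} if the other links still cover all ports.

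\begin{corollary}\label{cr-dumbbell}
The graph $G$ is a dumbbell with a spare link, and deleting any spare link makes it planar.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lm-nonplanar} and~\ref{lm-planar}, each of $X_0$ and $Y_0$ induces $K_4$ or $K_{2,3}$. A minor-operation inside either makes it outerplanar and destroys the split. So $\mu_0$ deletes an edge between them. Since $(\mu_0G)^+/Y_0$ is nonplanar and $\mu_0G/Y_0$ is planar, $G[X_0]$ is a core at $x$ whose ports are covered in $\mu_0G$. The same holds for $Y_0$. The last assertion is (M).
\end{proof}

\section{The links of a cascade}\label{sc-links}

We show that $G$ is one of the 17 dumbbells in Table~\ref{tb-cascades}. Vertices are renamed freely by symmetries of the cores, and twists and squares refer to the cycles $C=X-x$ and $C'=Y-y$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
Type & Links & $(|V(X)|,|V(Y)|)$\\
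\hline
1 & $pp',\ qq',\ xs'$ & $(5,5)$\\
2 & $pp',\ sp',\ qq',\ xs'$ & $(4,5)$\\
3 & $ps',\ sp',\ qq',\ xs'$ & $(5,5),\ (4,5),\ (5,4),\ (4,4)$\\
4 & $ps',\ sp',\ qq',\ xt'$ & $(5,5),\ (4,5)$\\
5 & $ps',\ sp',\ qq',\ xq'$ & $(5,5),\ (4,5)$\\
\hline
6 & $ps',\ sp',\ qq',\ tt'$ & $(5,5)$\\
7 & $pp',\ qq',\ ss',\ tt',\ pq'$ & $(5,5)$\\
8 & $pp',\ qq',\ ss',\ st'$ & $(5,5),\ (4,5)$\\
9 & $pp',\ qq',\ ss',\ ps',\ sp'$ & $(5,5),\ (4,5),\ (4,4)$\\
\hline
\end{tabular}
\caption{The cascades other than the chain cascades.}
\label{tb-cascades}
\end{table}

Most other candidates are excluded by the following special case of Corollary~\ref{cr-k23}.

\begin{observation}\label{ob-four}
Let $G'$ be obtained from a dumbbell by reducing $Y$ to a $4$-cycle $hvh'z$ with minor-operations. Suppose that in $G'^{+}$ a vertex $u$ of $X$ is adjacent to $h$ and $h'$, that $v$ is adjacent to $x$ and all ports of $X$ with the possible exception of $u$, and that $z$ has a neighbor in $X-u$. Then $G'$ is heavy.
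\end{observation}

\begin{lemma}\label{lm-terminal}
If a terminal is incident with a link, then $G$ has one of the types $1$--$5$.
\end{lemma}

\begin{proof}
Let $xw$ be a link. A dumbbell with a link at $x$ is nonplanar even after $Y$ is contracted, and likewise for $y$. By Corollary~\ref{cr-dumbbell}, $xw$ is the only spare link, and $N=G-xw$ is planar and has no link at a terminal. Every link of $N$ thus has an end that is a port with no other link in $G$. So the links of $N$ form disjoint stars. There are at least two stars, because each core has at least two ports. In a star with more than one link, the leaves are ports different from $w$.

Suppose that a star has center $u$ in $X$ and leaves $p',q'$. Two further stars would use $s'$ and $t'$ and give a twist in $N$. So there is just one further star, and it joins $s'$, say, to all ports of $X-u$. Also $w\in\{s',t'\}$. If $Y=K_4$, reduce it to the cycle $p's'q'y$. If $Y=K_{2,3}$, contract $y$ into the hub other than $w$. Observation~\ref{ob-four} applies with $v=s'$, and the link $xw$ keeps the minor nonplanar. This contradicts (M).

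If a star has its center in $Y$ and two leaves, then for the same reason there is just one further star, now a single link. So either the links of $N$ are $pp',qp',sq'$ with $Y=K_{2,3}$, or they form a matching.

\case{1}{The links of $N$ are $pp',qq'$ or $pp',qp',sq'$}
Here $Y=K_{2,3}$. If $w=p'$, contract the link at $q'$. For the first set of links, this covers $w=q'$ by symmetry. For the second set, $w=q'$ forces $s$ to be a port, so $X=K_4$, and we delete $pq$. In each of these minors, replacing $Y$ by the edge $p'q'$ leaves a nonplanar graph. So the minor is nonplanar, and it is heavy by Corollary~\ref{cr-k23}, applied to $Y$ with $z=y$.

We may therefore assume that $w=s'$. The first set of links gives type 1, and the second gives type 2 if $X=K_4$. For the second set with $X=K_{2,3}$, contract $yt'$. Observation~\ref{ob-four}, with $u=x$, $v=p'$, and $z=q'$, contradicts (M).

\case{2}{The links of $N$ form a matching of size three}
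Every link contains a port, so they are $ps',sp',qq'$. If $w=p'$, then $X=K_4$, and this is symmetric to $w=q'$. If $Y=K_4$, then $w=q'$ is symmetric to $w=s'$. We obtain types 3--5.

\case{3}{The links of $N$ form a matching of size four}
Every link joins a port to a hub, so they are $ps',qt',sp',tq'$, and $w$ is a hub, say $s'$. Then $G/yt'$ is nonplanar, and $(G/yt')^+$ contains $K_{4,5}-4K_2$ with the four hubs as one class. This contradicts (M).
\end{proof}

\begin{lemma}\label{lm-noterminal}
If no terminal is incident with a link, then $G$ has one of the types $6$--$9$.
\end{lemma}

\begin{proof}
Now $G/X$ and $G/Y$ are planar. By Steps 1 and 2 in the proof of Lemma~\ref{lm-planar}, Lemma~\ref{lm-twist} applies. By Corollary~\ref{cr-dumbbell}, every spare link belongs to every twist and every square. In particular, a set of links that covers all ports and contains a twist or a square is the set of all links.

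\case{1}{There are four disjoint links}
If some four disjoint links form a twist, we have type 6. Otherwise, four disjoint links form a cube with $C\cup C'$. Two crossing diagonals of a face would give a twist of disjoint links, so some link joins antipodal vertices of the cube. It creates a twist, and hence there are no further links. Up to symmetry the links are
$$pp',qq',ss',tt',pq'\qquad\text{or}\qquad pp',qq',ss',tt',st'\qquad\text{or}\qquad ps',qt',sp',tq',pt'.$$
The first set is type 7. In the other two, a twist remains after deleting the spare link $tt'$ or $ps'$, respectively.

\case{2}{Case 1 fails, and some twist contains three disjoint links}
By symmetry, the twist joins a vertex $a$ of $C$ to two opposite vertices of the 4-cycle $C'$, and two other vertices $b,c$ of $C$ to the remaining two.

Suppose first that the twist misses a port, say $q$. Then $X=K_{2,3}$ and $\{a,b,c\}=\{p,s,t\}$. Since Case 1 fails, a link $qz$ shares its end $z$ with the link of the twist at $b$ or at $c$, say at $b$. It can replace $bz$ in the twist, so $bz$ is not spare and $b=p$. Now $pz$, $qz$, the link at $c$, and either link at $a$ form a twist at $C$. So neither link at $a$ is spare. Hence they are $ap'$ and $aq'$, and we may take $z=s'$. The graph $G/ys'$ still contains a twist, and it is heavy by Observation~\ref{ob-four} with $u=a$ and $v=s'$. This contradicts (M).

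Thus the twist covers all ports, and there are no other links. Suppose that $a$ is joined to $p'$ and $q'$. A spare link must then join two hubs, so we may assume that the links are $pp',pq',qs',st'$. Again $G/ys'$ contradicts (M). So $a$ is joined to $s'$ and $t'$. This is type 8, unless $X=K_{2,3}$ and $a$ is a port. In that case the links are $ps',pt',sp',qq'$. Then $G/qq'$ contains $K_{3,3}$ with classes $\{p,q,p'\}$ and $\{s,s',t'\}$. It is also heavy, because identifying $x$ and $y$ gives $K_{4,4}-e$ with the four hubs as one class.

\case{3}{Cases 1 and 2 fail}
There is a square $aa',ab',ba',bb',cc'$. Suppose that it misses a port, say $q$, and let $qz$ be a link. Then $X=K_{2,3}$, and $z\in\{a',b',c'\}$ because Case 1 fails. If $z=c'$, then $qz$ can replace $cc'$ in the square, so $c=p$, and $pc',qc',aa',bb'$ form a twist. So let $z=a'$. If $a$ and $b$ are opposite on $C$, then $ab',bb',qa',cc'$ form a twist. Otherwise $q$ is opposite to one of them, say $a$, and $aa',qa',bb',cc'$ form a twist. Each time we are in Case 2. So the square covers all ports, and there are no other links.

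If $c$ and $c'$ are ports, we have type 9. Otherwise we may assume that $Y=K_{2,3}$, $c'=s'$, and $\{a',b'\}=\{p',q'\}$. Reduce $X$ to the 4-cycle $acbx$. For $X=K_4$, this takes two deletions. For $X=K_{2,3}$, let $t$ be the unused hub; contract it into $x$ if $c=s$, and into the port in $\{a,b\}$ if not. The resulting minor contains $K_{3,3}$ with classes $\{a,b,s'\}$ and $\{p',q',c\}$. Identifying $x$ and $y$ in it gives $K_{4,4}-e$ with classes $\{a,b,s',t'\}$ and $\{p',q',c,x\}$. This contradicts (M).
\end{proof}

\section{Embeddings of the minors}\label{sc-draw}

It remains to prove that the graphs in Table~\ref{tb-cascades} are minimal. Let $G$ be one of them. In $G^+$ we count $xy$ as a link.

\begin{lemma}\label{lm-core-edge}
Deleting or contracting an edge of a core makes $G^+$ projective.
\end{lemma}

\begin{proof}
The damaged core is outerplanar, so it can be drawn in a disk with its links leaving in some cyclic order. The links at one vertex are consecutive and can be ordered arbitrarily. If this core was $K_{2,3}$, its vertices appear in the order of a 4-cycle through the hubs, with the fifth vertex \emph{moved} next to one hub, on whichever side of it we choose.

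Label the intact core by $1,2,3,4$ if it is $K_4$, and by $1,2,3$ and hubs $s,t$ if it is $K_{2,3}$. Routing the edge $13$, or the path $s3t$, through a crosscap gives a projective embedding with the facial walk
$$1\,2\,3\,1\,4\,3\qquad\text{or}\qquad s\,1\,t\,3\,s\,2\,t\,3 .$$
Place the disk in this face. Read the ends of the links in the intact core in their order around the disk, merging equal consecutive letters. The links can be drawn if this cyclic word is a subsequence of the facial walk, up to reversal and automorphisms of the core. We then call the word \emph{good}.

Suppose that $G^+$ has at most five links. For $K_4$ the word is $1234$ or $12314$, and it is good. For $K_{2,3}$, the table shows that at most one of $1,2,3$ has more than one link. So the word is one of the good words
$$123,\quad 1323,\quad s132,\quad s13s2,\quad s1t32,\quad s132t,\quad s1323,$$
or it is $3s312$. The last word occurs only in types 2--5, and it becomes good if any of the three links forming $3s3$ is exchanged with a link next to it. In types 2, 3, and 5, the link of $G$ at $x$ is one of these three, and it shares its end in the damaged core with another link, so we exchange these two. In type 4 the three links are $xy,sp',xt'$. Then $y$ and $p'$ are consecutive around the disk, so one of them is the moved vertex, and we put it on the other side of its hub.

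Types 7 and 9 remain. Their sets of links are symmetric in the two cores, so let $X$ be intact. In type 9, both $p'$ and $s'$ are joined to $p$ and $s$. Up to exchanging $q$ and $x$, we can obtain $spsqx$ if $p'$ and $s'$ are consecutive among the vertices with links, and $psqpsx$ if not. Both words are good for both cores. In type 7 we may assume that the moved vertex is next to $s'$. We can obtain $psxpqt$ if it is $y$, and $psxtpq$ if it is $p'$ or $q'$. Both words are good, with $(x,q,p)=(1,2,3)$.
\end{proof}

\begin{lemma}\label{lm-link}
The graph $G$ is projective. If $\mu$ deletes or contracts a link of $G$, then $\mu G$ is planar or $(\mu G)^+$ is projective.
\end{lemma}

\begin{proof}
Deleting a spare link leaves no link at a terminal. Between $C$ and $C'$ it leaves at most three links, or a prism with one diagonal, or a cube. So the result is planar.

Any other link $f$ of $G^+$ is the only link at a vertex $r$ that is a port or $y$. If the core of $r$ is $K_{2,3}$, then $G^+-f$ is a subdivision of a subgraph of $G^+/e$, where $e$ is a core edge at $r$. If it is $K_4$, take a triangle $rab$ in it, embed $G^+-ab$, delete $f$, and draw $ab$ along the path $arb$. By Lemma~\ref{lm-core-edge}, $G^+-f$ is projective. This settles deletions, and $f=xy$ shows that $G$ is projective.

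Some contractions are immediate. After contracting $xs'$ or $xt'$ the terminals are adjacent, so $(\mu G)^+$ is a minor of $G$. Contracting $ps'$ in type 3, $qq'$ in type 5, $ss'$ or $st'$ in type 8, or any link but $qq'$ in type 9 makes $G$ planar. Indeed, a spare link then becomes parallel to a core edge or can be drawn in the face of $C$ or $C'$ that holds the terminal. In type 2, the links $pp'$ and $sp'$ are symmetric, and contracting $pp'$ makes $sp'$ parallel to a core edge, leaving the links of type 1.

For the other contractions we may take both cores to be $K_{2,3}$. A core $K_4$ arises from $K_{2,3}$ by replacing the hub $t$, which has no link, by a triangle on its neighbors, and this preserves embeddability.

Let $v$ be the contracted vertex. Two projective lines through $v$ divide the projective plane into two regions. If the lines are oriented, they run in the same direction along the first region and in opposite directions along the second. Draw each core in a thin strip along one line, starting and ending at $v$. If $v$ is the vertex $3$ of the core, the two sides of the strip can be made to read $s1t$ and $s2t$. If $v$ is the hub $s$, they can be made to read $1t3$ and $2t3$.

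Table~\ref{tb-draw} lists the two sides that face each region, with the side of $Y$ reversed in the second region. It also lists the links to be drawn there, when present, in their order along both sides; hence they do not cross. A link incident with $v$ runs to an end of the region. Up to symmetry, the table covers all remaining contractions. (Types 6 and 7 have automorphisms that exchange the cores.)
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|l|l|}
\hline
Link & Types & \multicolumn{2}{c|}{First region} & \multicolumn{2}{c|}{Second region}\\
\hline
$qq'$ & 1--4, 6--9 & $sxt,\ s'yt'$ & $ss',xs',xy,xt',tt'$ & $spt,\ t'p's'$ & $st',sp',pp',ps',pq'$\\
$sp'$ & 3--5 & $ptx,\ s'yt'$ & $ps',xs',xy,xt'$ & $qtx,\ t'q's'$ & $qq',xq'$\\
$ps'$ & 4, 5 & $sqt,\ p't'q'$ & $sp',qq'$ & $sxt,\ q't'y$ & $xq',xt',xy$\\
$xq'$ & 5 & $sqt,\ s'yt'$ & $qq',xy$ & $spt,\ t'p's'$ & $sp',ps'$\\
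$ps'$ & 6 & $sxt,\ yt'p'$ & $xy,tt'$ & $sqt,\ p't'q'$ & $sp',qq'$\\
$tt'$ & 6 & $qsx,\ q's'y$ & $qq',xy$ & $psx,\ ys'p'$ & $ps',sp'$\\
$tt'$ & 7 & $xsp,\ ys'q'$ & $xy,ss'$ & $qsp,\ q's'p'$ & $qq',pq',pp'$\\
$pq'$ & 7 & $sxt,\ s'yt'$ & $ss',xy,tt'$ & $sqt,\ t'p's'$ & $qq',pp'$\\
\hline
\end{tabular}
\caption{Projective embeddings of $G^+$ after the contraction of a link.}
\label{tb-draw}
\end{table}

\begin{theorem}\label{th-cascades}
There are exactly $21$ cascades: the four chain cascades and the $17$ graphs in Table~\ref{tb-cascades}. Every cascade $G$ is projective, and $G^+$ embeds into the Klein bottle. For the $17$ graphs in the table, $G^+$ is $3$-connected.
\end{theorem}

\begin{proof}
Lemmas~\ref{lm-terminal} and~\ref{lm-noterminal} show that there are no other cascades. Chain cascades are projective by additivity, and Lemma~\ref{lm-chain} gives the rest for them. Let $G$ be in the table. It is a dumbbell with a spare link, so it is heavy and has a heavy proper minor. It is nonplanar, having a link at $x$, a twist, or a square. By Lemmas~\ref{lm-core-edge} and~\ref{lm-link}, it is a projective cascade.

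In $G^+$, the vertex $y$ has degree 3 or lies in a triangle of its core. So $G^+$ embeds into the Klein bottle by Lemmas~\ref{lm-cap} and~\ref{lm-core-edge}. The cores are 2-connected, and the links of $G^+$ include three disjoint ones and cover all ports and terminals. It follows that $G^+$ is 3-connected.

Finally, some terminal either has exactly three neighbors, which form a triangle, or has exactly two neighbors, which have just two other common neighbors. (Take $x$ in type 8 and $y$ in the other types.) These vertices form its core. Hence isomorphisms between graphs in the table preserve the pair of cores, and comparing the links shows that the 17 graphs are distinct.
\end{proof}

\end{document}
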